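\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{The volume threshold for polytopes\\ with a given number of facets}}
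\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponentially many uniform random points span most of the volume of a cube or a simplex in $\R^n$, whereas the Euclidean ball requires about $n^{n/2}$ points. We prove that $(C\log(2m/n))^{n/2}$ points suffice for every polytope with $m$ facets. More generally, if a convex body is cut out by $m$ convex constraints, each involving at most $d$ linear forms, then the convex hull of $N$ random points misses on average at most a fraction $C(d+\log(1+m/n))N^{-2/(n+1)}$ of its volume. The resulting threshold has the optimal dependence on $d$. For $n\ll m\le e^n$, the worst threshold among polytopes with $m$ facets is $\exp((\frac12+o(1))\,n\log\log(m/n))$. It also follows that $99\%$ of the volume of any polytope with $m$ facets is spanned by $(C\log(2m/n))^{n/2}$ of its vertices.
\end{abstract}

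\tableofcontents

\section{Introduction and main results}

The convex hull of a random sample is one of the simplest approximations of a convex body. In a fixed dimension its quality is well understood, see the surveys \cite{Hug,Reitzner}. When the dimension grows, a more basic question comes first: how large must the sample be before its convex hull has any appreciable volume?

Let $K\subset\R^n$, $n\ge2$, be a convex body and let $X_1,X_2,\ldots$ be independent uniform points in $K$. Writing $V_n$ for the volume, we put
\[
K_N:=\conv\{X_1,\ldots,X_N\},\qquad \Delta(K,N):=1-\frac{\Ex V_n(K_N)}{V_n(K)}.
\]
Dyer, F\"uredi and McDiarmid \cite{DFM} found that for the cube $\Delta(K,N)$ drops from $1$ to $0$ at $N=(2.139\ldots+o(1))^n$. Frieze, Pegden and Tkocz \cite{FPT} proved that exponentially many points also suffice for the simplex, and hence for simplicial polytopes with exponentially many faces. The Euclidean ball $B_2^n$ behaves differently. Extending Pivovarov's result for the sphere \cite{Piv}, Bonnet, Chasapis, Grote, Temesvari and Turchi \cite{BCGTT} showed that, for every $\epsilon\in(0,1)$,
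\begin{equation}\label{eq:ball}
\lim_{n\to\infty}\Delta(B_2^n,N)=
\begin{cases}
1&\text{ if } N\le\exp\bigl((1-\epsilon)\frac{n+1}{2}\log n\bigr),\\
0&\text{ if } N\ge\exp\bigl((1+\epsilon)\frac{n+1}{2}\log n\bigr).
\end{cases}
\end{equation}
The shape of this transition was determined in \cite{BKT}.

These examples mark the two ends of the possible range. Every convex body needs at least $e^{cn}$ points, by \cite{CTV,BGPdepth} and the solution of the slicing problem \cite{KL}. No body needs more points than the ball, by a theorem of Groemer \cite{Groemer}. The general theory developed in \cite{BGP,BC,GT,Pafis} relates the threshold to the distribution of the Cram\'er transform, but that distribution has been computed only for special bodies. In particular, we know of no estimate in the literature that locates the threshold of a general polytope in terms of its number of facets. Triangulations do not give one, because already the cube cannot be cut into fewer than $(cn)^{n/2}$ simplices.

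In this article we bound the threshold in terms of the constraints that define the body. We say that $K$ is \emph{of type $(m,d)$} if
\[
K=\{x\in\R^n:\ \pi_ix\in D_i\ \text{ for } i=1,\ldots,m\},
\]
where $\pi_i$ is the orthogonal projection onto a subspace $E_i$ of dimension at most $d$, and $D_i\subseteq E_i$ is closed and convex. A polytope with $m$ facets is of type $(m,1)$, and every convex body is of type $(1,n)$. Throughout, $C$ and $c$ denote positive absolute constants.

\begin{theorem}[Upper bound for the threshold]\label{thm:main}
Let $K\subset\R^n$ be a convex body of type $(m,d)$, and set
\[
L:=d+\log\Bigl(1+\frac mn\Bigr).
\]
\begin{enumerate}[label={\emph{(\alph*)}}]
\item For every $N\ge1$ we have $\Delta(K,N)\le C\,L\,N^{-2/(n+1)}$.
\item If $N\ge(CL)^{n/2}$, then $\Delta(K,N)\le C\sqrt{L/n}$.
\end{enumerate}
In particular, for a polytope with $m$ facets both statements hold with $L=\log(2m/n)$.
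\end{theorem}

For $d=n$ and $m=1$, part (a) gives $CnN^{-2/(n+1)}$, which is the true order for the ball as $N\to\infty$, see \cite{Af}. The theorem says that the factor $n$, which is responsible for the superexponential threshold in \eqref{eq:ball}, can be replaced by $L$. Thus exponentially many points suffice for every body defined by $O(n)$ constraints of bounded rank. The cube, the simplex and the Birkhoff polytope are examples. For every polytope with polynomially many facets, $(C'\log n)^{n/2}$ points suffice, where $C'$ depends only on the degree of the polynomial.

The next theorem shows that these bounds are close to optimal, even if the points are chosen deterministically.

\begin{theorem}[Lower bound for the threshold]\label{thm:lower}
Let $2\le d\le n$. There exist in $\R^n$
\begin{enumerate}[label={\emph{(\alph*)}}]
\item a convex body $K$ of type $(\lceil n/d\rceil,d)$, and
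\item a polytope $K$ with at most $n(C\log d)^{d/2}$ facets,
\end{enumerate}
such that, in both cases, every polytope $T\subseteq K$ with at most $(cd)^{n/2}$ vertices satisfies $V_n(T)\le e^{-n/d}V_n(K)$.
\end{theorem}

By (a), the base $CL$ in Theorem~\ref{thm:main} cannot be improved in order when $d\ge\log(1+m/n)$ and $m\ge n/d$. For polytopes with $L=\log(2m/n)$ large and at most $n$, part (b) places the optimal base between $cL/\log\log L$ and $CL$. We have not closed this gap, but it does not affect the leading term of $\log N$. We obtain the following counterpart of \eqref{eq:ball} for the class $\mathcal P_{n,m}$ of all $n$-dimensional polytopes with at most $m$ facets.

\begin{corollary}[Threshold for polytopes with $m$ facets]\label{cor:facets}
Fix $\epsilon\in(0,1)$. Let $m=m(n)$ satisfy $m/n\to\infty$ and $m\le e^n$, and let $N=N(n)$. Then
\[
\lim_{n\to\infty}\ \inf_{P\in\mathcal P_{n,m}}\frac{\Ex V_n(P_N)}{V_n(P)}=
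\begin{cases}
0&\text{ if } N\le\exp\bigl((1-\epsilon)\frac n2\log\log\frac mn\bigr),\\[2pt]
1&\text{ if } N\ge\exp\bigl((1+\epsilon)\frac n2\log\log\frac mn\bigr).
\end{cases}
\]
\end{corollary}

So the threshold is exponential throughout $\mathcal P_{n,m}$ exactly when $m=O(n)$. The corollary concerns the worst member of the class, and we make no claim about the width of the transition for an individual polytope.

Theorem~\ref{thm:main} also has a deterministic consequence. A polytope with $m$ facets can have more than $(m/n)^{\lfloor n/2\rfloor}$ vertices, and McMullen's upper bound theorem \cite{McMullen} gives the exact maximum. As far as volume is concerned, $m/n$ may be replaced by its logarithm.

\begin{corollary}[An upper bound theorem in volume]\label{cor:ubt}
Let $\epsilon\in(0,1)$. Every $n$-dimensional polytope $P$ with $m$ facets has a set of at most $\bigl(C\epsilon^{-1}\log(2m/n)\bigr)^{(n+1)/2}$ vertices whose convex hull has volume at least $(1-\epsilon)V_n(P)$.
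\end{corollary}

Next, we extend the theorem to bodies that can be cut into few pieces of a given type. With simplices as pieces, this contains the exponential bound of \cite{FPT}.

\begin{corollary}[Dissections and projections]\label{cor:dissect}
Let $K\subset\R^n$ be a convex body which is the union of $R$ bodies of type $(m,d)$ with disjoint interiors. If $N\ge R\,(CL)^{n/2}$, then $\Delta(K,N)\le C\sqrt{L/n}$. Every linear image of a polytope with $m$ facets has such a dissection with $d=1$ and $R\le2^m$.
\end{corollary}

Hence the threshold is exponential for all polytopes of extension complexity $O(n)$, among them the polytopes with $O(n)$ vertices and the zonotopes with $O(n)$ generators. Beyond this range, vertices and facets play very different roles: a polytope with polynomially many vertices can be almost as hard to fill as the ball.

\begin{proposition}\label{prop:vertices}
Fix an integer $k\ge3$. For every multiple $n$ of $k$ there is a polytope $P\subset\R^n$ with at most $(3n)^{k+1}$ vertices such that, as $n\to\infty$, we have $\Delta(P,N)\to1$ whenever $N\le n^{(1/2-1/k)n}$.
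\end{proposition}

As in \cite{DFM} and its successors, we bound the halfspace depth of a typical point from below by exponential tilting. The main new step is a decomposition
\[
X=(1-t)X'+tZ
\]
of a uniform point $X$ of a polytope, in which $Z$ is as deep as possible. The point $X'$ lies on a face whose codimension turns out to be exactly binomial with parameters $n$ and $t$, whatever the polytope. A face of codimension $k$ involves only $k$ constraints, and a union bound over them shows that $Z$ has depth at least $e^{-Cn}$ when $t=1/L$. A volume product estimate then shows that the depth of $X$ is at least $(ct)^{n/2}$.

Several tools are borrowed. The decomposition is a smooth relative of the mixed subdivisions of \cite{HS}, and the measures $\sigma_k$ below are mixed Monge--Amp\`ere measures in the sense of \cite{PR}. The change of variables by the gradient of the logarithmic Laplace transform comes from Klartag \cite{Kla}. Volume products were used to obtain the exponent $n/2$ in other approximation problems in \cite{NNR,AFM}.

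Section~\ref{sec:aux} collects auxiliary estimates. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\section{Notation and auxiliary estimates}\label{sec:aux}

We write $\norm{\cdot}$ for the Euclidean norm, $\kappa_n=V_n(B_2^n)$ and $a_+=\max\{a,0\}$. The support function of a convex body $K$ is $h_K$. If $0\in\inter K$, then $K^\circ$ is the polar body and $\int_{\R^n}e^{-h_K}=n!\,V_n(K^\circ)$. The Blaschke--Santal\'o inequality states that $V_n(M)V_n(M^\circ)\le\kappa_n^2$ for origin-symmetric convex bodies $M$. The values of $C$ and $c$ may change from line to line.

\subsection{Log-concave densities and exponential tilts}

We use three known facts. Part (a) below is Gr\"unbaum's inequality \cite[Lemma~2.2.6]{BGVV}, part (b) is due to Fradelizi \cite{Fra}, and part (c) is the slicing theorem of Klartag and Lehec \cite{KL}.

\begin{lemma}\label{lem:known}
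Let $\varphi$ be a log-concave probability density on a Euclidean space of dimension $D\ge1$, with barycenter $b$ and covariance matrix $\Sigma$. Then
\begin{enumerate}[label={\emph{(\alph*)}}]
\item $\int_H\varphi\ge1/e$ for every closed halfspace $H$ containing $b$,
\item $\sup\varphi\le e^D\varphi(b)$,
\item $(\sup\varphi)^2\det\Sigma\le C^D$.
\end{enumerate}
\end{lemma}

For the rest of this section, $P\subset\R^n$ is a convex body of volume $1$ and $h=h_P$. Set
\[
\Lambda(\theta):=\log\int_Pe^{\ip{\theta}{y}}\de y,\qquad \theta\in\R^n,
\]
and let $\nu_\theta$ be the probability measure on $P$ with density $e^{\ip{\theta}{y}-\Lambda(\theta)}$. Its barycenter is $z(\theta):=\nabla\Lambda(\theta)$ and its covariance matrix is $\nabla^2\Lambda(\theta)$. The function $\Lambda$ is smooth and strictly convex, and $z$ is a diffeomorphism of $\R^n$ onto $\inter P$. We define two nonnegative functions by
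\[
u(\theta):=h(\theta)-\Lambda(\theta),\qquad g(\theta):=h(\theta)-\ip{\theta}{z(\theta)}.
\]
Thus $e^{u(\theta)}$ is the maximum of the density of $\nu_\theta$. The halfspace depth of a point $x$ is
\[
q(x):=\inf\{V_n(P\cap H): H\text{ is a closed halfspace containing }x\}.
\]

\begin{lemma}\label{lem:tilt}
For every $\theta\in\R^n$,
\[
g(\theta)\le n,\qquad q(z(\theta))\ge e^{-1-u(\theta)},\qquad e^{2u(\theta)}\det\nabla^2\Lambda(\theta)\le C^n.
\]
\end{lemma}

\begin{proof}
The first and third inequalities are parts (b) and (c) of Lemma~\ref{lem:known}, applied to $\nu_\theta$. By part (a), every closed halfspace $H$ containing $z(\theta)$ satisfies $1/e\le\nu_\theta(H)\le e^{u(\theta)}V_n(P\cap H)$.
\end{proof}

\begin{lemma}\label{lem:santalo}
For every $r\ge0$ we have $V_n(\{\theta:u(\theta)\le r\})\le(2\pi)^ne^{2r}$.
\end{lemma}

\begin{proof}
It suffices to show that $\int e^{-2u}\le(2\pi)^n$. Write
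\[
e^{-2u(\theta)}=\int_P\int_Pe^{-2h(\theta)+\ip{\theta}{y+y'}}\de y\de y'
\]
and substitute $y=w+v$, $y'=w-v$. The Jacobian is $2^n$, and $v$ ranges over the symmetric set $M_w:=(P-w)\cap(w-P)$. Hence
\[
\int_{\R^n}e^{-2u}=2^n\int_PV_n(M_w)\int_{\R^n}e^{-2h_{P-w}(\theta)}\de\theta\de w
=n!\int_PV_n(M_w)\,V_n\bigl((P-w)^\circ\bigr)\de w.
\]
Since $(P-w)^\circ\subseteq M_w^\circ$, the last expression is at most $n!\,\kappa_n^2\le(2\pi)^n$.
\end{proof}

\subsection{Depth and absorption}

A point is absorbed by $P_N$ once $N$ is large compared with $n/q(x)$. This is due to Hayakawa, Lyons and Oberhauser \cite{HLO}. We include a proof of the form we need.

\begin{lemma}\label{lem:absorb}
For $x\in\inter P$ and $N\ge1$,
\[
\Prob(x\notin P_N)\le\Bigl(\frac{4(n+1)}{Nq(x)}\Bigr)^2.
\]
\end{lemma}

\begin{proof}
Put $q=q(x)$ and $p_N=\Prob(x\notin P_N)$, and let $\mathcal E$ be the event $\dist(x,P_{N+1})<\dist(x,P_N)$. Suppose that $x\notin P_N$, and let $y$ be the point of $P_N$ nearest to $x$. If $X_{N+1}$ falls into the halfspace $\{v:\ip{v-x}{y-x}\le0\}$, then $\mathcal E$ occurs. Therefore $\Prob(\mathcal E)\ge qp_N$.

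The event $\mathcal E\cap\{x\in P_{N+1}\}$ has probability $p_N-p_{N+1}$. If $x\notin P_{N+1}$, then the point of $P_{N+1}$ nearest to $x$ is a convex combination of at most $n$ sample points. So there are at most $n$ sample points whose deletion increases the distance to $x$. By exchangeability,
\[
qp_N\le\Prob(\mathcal E)\le p_N-p_{N+1}+\frac{n}{N+1}\,p_{N+1}.
\]
For $N\ge2n/q$ this gives $p_{N+1}\le\frac{1-q}{1-q/2}\,p_N\le e^{-q/2}p_N$. Consequently $p_N\le e^{n+1-qN/2}$ for all $N$. If $qN\ge4(n+1)$, we get $p_N\le e^{-qN/4}\le(4/(qN))^2$. Otherwise the claim is trivial.
\end{proof}

\section{Convex hulls of random points}\label{sec:upper}

\subsection{Preparatory lemmas}

In this subsection $P$ is a polytope of volume $1$ and $X$ is a uniform point in $P$. For $\theta\in\R^n$, let $F(\theta)=\{y\in P:\ip{\theta}{y}=h(\theta)\}$ be the face exposed by $\theta$. In particular $F(0)=P$.

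For $x\in\inter P$ and $t\in(0,1]$ we define
\begin{equation}\label{eq:G}
G_t(x):=\max_{\theta\in\R^n}\Bigl\{u(\theta)-\frac1t\bigl(h(\theta)-\ip{\theta}{x}\bigr)\Bigr\}.
\end{equation}
The expression in braces equals $-1/t$ times
\begin{equation}\label{eq:objective}
(1-t)h(\theta)+t\Lambda(\theta)-\ip{\theta}{x}.
\end{equation}
This function of $\theta$ is strictly convex and tends to infinity with $\norm{\theta}$, because $x$ is an interior point. So the maximum in \eqref{eq:G} is attained at a unique point $\theta_t(x)$, which depends continuously on $(t,x)$. Taking $\theta=0$ shows that $G_t\ge0$. The subdifferential of $h$ at $\theta$ is $F(\theta)$, and therefore
\begin{equation}\label{eq:decomp}
\theta_t(x)=\theta\quad\Longleftrightarrow\quad x\in(1-t)F(\theta)+t\,z(\theta).
\end{equation}
This is the decomposition announced in the introduction. Note that $\theta_1$ is the inverse of $z$, and that $G_1$ is the Cram\'er transform of $X$.

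\begin{lemma}\label{lem:integral}
For $x\in\inter P$ and $t\in(0,1]$,
\[
G_t(x)=\int_0^tg(\theta_s(x))\,\frac{\de s}{s}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:decomp}, the point $\theta=\theta_s(x)$ satisfies $h(\theta)-\ip{\theta}{x}=s\,g(\theta)$. By \eqref{eq:G}, the function $r\mapsto G_{1/r}(x)$ is a maximum of affine functions. Hence it is convex on $[1,\infty)$, and $-r^{-1}g(\theta_{1/r}(x))$ is a subgradient at $r$. For small $s$ we have $x\in(1-s)P+s\,z(0)$, so that $\theta_s(x)=0$ and $G_s(x)=0$. Integrate the subgradient over $r\ge1/t$ and substitute $s=1/r$.
\end{proof}

The next lemma is the binomial law mentioned in the introduction.

\begin{lemma}\label{lem:binomial}
There are probability measures $\sigma_0,\ldots,\sigma_n$ on $\R^n$, not depending on $t$, such that $\sigma_k$ is concentrated on $\{\theta:\dim F(\theta)=n-k\}$ and
\[
\Prob(\theta_t(X)\in S)=\sum_{k=0}^n\binom nk(1-t)^{n-k}t^k\,\sigma_k(S)
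\]
for all $t\in(0,1)$ and all Borel sets $S\subseteq\R^n$.
\end{lemma}

\begin{proof}
Let $F$ be a face of dimension $n-k$, where $F=P$ is allowed, and let $N_F=\{\theta:F(\theta)=F\}$. The cone $N_F$ spans the $k$-dimensional subspace $H_F$ orthogonal to $F$. Let $\pi_F$ be the orthogonal projection onto $H_F$. On $H_F$, the map $\pi_F\circ z$ is the gradient of the strictly convex function $\Lambda|_{H_F}$, so it is injective.

By \eqref{eq:decomp}, the set $\{x:\theta_t(x)\in S\cap N_F\}$ is the union of the sets $(1-t)F+tz(\theta)$ over $\theta\in S\cap N_F$. Each of these sets lies in a single fibre of $\pi_F$, and different $\theta$ give different fibres. By Fubini's theorem, the union has volume
\[
(1-t)^{n-k}t^k\,V_{n-k}(F)\,V_k\bigl(\pi_Fz(S\cap N_F)\bigr),
\]
where $V_0$ of a point is $1$. Summing over all faces, we obtain
\[
\Prob(\theta_t(X)\in S)=\sum_{k=0}^n(1-t)^{n-k}t^k\,\tilde\sigma_k(S),
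\]
with finite measures $\tilde\sigma_k$ that do not depend on $t$. For $S=\R^n$ the sum equals $1$ for every $t$. The polynomials $(1-t)^{n-k}t^k$ are linearly independent, so $\tilde\sigma_k(\R^n)=\binom nk$. Put $\sigma_k=\tilde\sigma_k/\binom nk$.
\end{proof}

Observe that $\sigma_0$ is the point mass at $0$ and that $g(0)=0$. We now show that $g$ is rarely large on a subspace of small dimension, however many faces have their normal cones in that subspace.

\begin{lemma}\label{lem:subspace}
Let $E\subseteq\R^n$ be a subspace of dimension $D\ge1$. For all $k$ and all $s\ge0$,
\[
\binom nk\,\sigma_k\bigl(\{\theta\in E:g(\theta)\ge s\}\bigr)\le(2\sqrt e)^D\,e^{-s/2}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the set of those $x\in\inter P$ for which $\theta_{1/2}(x)\in E$ and $g(\theta_{1/2}(x))\ge s$. By Lemma~\ref{lem:binomial} with $t=1/2$, the left-hand side is at most $2^nV_n(A)$. Let $\pi$ be the orthogonal projection onto $E$, and let
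\[
f(w):=V_{n-D}\bigl(P\cap(w+E^\perp)\bigr),\qquad w\in E.
\]
By the Brunn--Minkowski inequality, $f$ is a log-concave probability density on $E$.

Fix $w\in\pi A$. For $x\in A$ with $\pi x=w$, the point $\theta=\theta_{1/2}(x)$ minimizes \eqref{eq:objective} over $E$. The restriction of \eqref{eq:objective} to $E$ depends on $x$ only through $w$, so all these points $x$ have the same $\theta$. Put $w''=\pi z(\theta)$ and $w'=2w-w''$. By \eqref{eq:decomp}, each such $x$ has the form $\frac12(x'+z(\theta))$ with $x'\in F(\theta)$ and $\pi x'=w'$. It follows that $\ip{\theta}{w'}=h(\theta)$ and
\begin{equation}\label{eq:fibre}
V_{n-D}\bigl(A\cap(w+E^\perp)\bigr)\le2^{D-n}f(w').
\end{equation}

Since $\theta\in E$, the projection of $\nu_\theta$ onto $E$ has a density proportional to $e^{\ip{\theta}{\cdot}}f$, and its barycenter is $w''$. Lemma~\ref{lem:known}(b) gives
\[
f(w'')\ge e^{\ip{\theta}{w'-w''}-D}f(w')=e^{g(\theta)-D}f(w')\ge e^{s-D}f(w').
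\]
As $w$ is the midpoint of $w'$ and $w''$, log-concavity yields $f(w)\ge e^{(s-D)/2}f(w')$. Insert this into \eqref{eq:fibre} and integrate over $w$. The result is $V_n(A)\le2^{D-n}e^{(D-s)/2}$, as required.
\end{proof}

The type of the polytope enters only in the following lemma.

\begin{lemma}\label{lem:G}
Suppose that every facet normal of $P$ lies in one of the subspaces $E_1,\ldots,E_m$, each of dimension at most $d$, and let $L=d+\log(1+m/n)$. Then, for $t\in(0,1]$,
\[
\Ex\,G_t(X)\le7Lnt\qquad\text{and}\qquad\Ex\,\bigl(G_t(X)-5Lnt\bigr)_+\le14L\sqrt{nt}.
\]
\end{lemma}

\begin{proof}
By repeating subspaces, extend the list to $E_1,\ldots,E_{m+n}$. Let $1\le k\le n$. The orthogonal complement of a face of dimension $n-k$ is spanned by $k$ facet normals. Hence $\sigma_k$ is concentrated on the union of the subspaces $\sum_{i\in I}E_i$ with $|I|=k$, and each of them has dimension at most $kd$. We have
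\[
\binom{m+n}{k}\Big/\binom nk\le\bigl(e(1+m/n)\bigr)^k\qquad\text{and}\qquad\log(2\sqrt e)<1.2.
\]
So Lemma~\ref{lem:subspace} and a union bound give
\[
\sigma_k(g\ge s)\le\exp\Bigl(k\bigl(1+\log(1+m/n)+1.2\,d\bigr)-\frac s2\Bigr)\le e^{(5kL-s)/2}.
\]
Integrating over $s\ge5kL$, we find
\begin{equation}\label{eq:gk}
\int(g-5kL)_+\de\sigma_k\le2\qquad\text{for }1\le k\le n.
\end{equation}

Now fix $s\in(0,1)$. By Lemma~\ref{lem:binomial}, we can generate $\theta_s(X)$ by first drawing a binomial variable $Y$ with parameters $n$ and $s$, and then drawing a point from $\sigma_Y$. We have $\Prob(Y\ge1)\le\min\{ns,\sqrt{ns}\}$ and $\Ex(Y-ns)_+\le\sqrt{ns}$. Since $L\ge1$, it follows from \eqref{eq:gk} that
\begin{align*}
\Ex\,g(\theta_s(X))&\le5L\,\Ex Y+2\,\Prob(Y\ge1)\le7Lns,\\
\Ex\,\bigl(g(\theta_s(X))-5Lns\bigr)_+&\le5L\,\Ex(Y-ns)_++2\,\Prob(Y\ge1)\le7L\sqrt{ns}.
\end{align*}
Integrate both bounds against $\de s/s$ over $(0,t)$ and use Lemma~\ref{lem:integral}.
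\end{proof}

It remains to convert a bound on $G_t$ into a bound on the missed volume.

\begin{lemma}\label{lem:convert}
There is an absolute constant $C_1\ge1$ such that, for all $t\in(0,1]$ and $N\ge1$,
\[
\Delta(P,N)\le\Prob\bigl(G_t(X)>6n\bigr)+\Bigl(\frac{C_1}{t}\Bigr)^nN^{-2}.
\]
\end{lemma}

\begin{proof}
Let $A=\{x\in\inter P:G_t(x)\le6n\}$. Take $x=z(\theta)\in A$ and test the maximum in \eqref{eq:G} at the point $t\theta$. This gives
\[
6n\ge G_t(x)\ge u(t\theta)-g(\theta)\ge u(t\theta)-n.
\]
Hence $z^{-1}(A)\subseteq t^{-1}\{u\le7n\}$, and by Lemma~\ref{lem:santalo} this set has volume at most $(C/t)^n$. The change of variables $x=z(\theta)$ and Lemma~\ref{lem:tilt} now yield
\[
\int_A\frac{\de x}{q(x)^2}\le e^2\int_{z^{-1}(A)}e^{2u(\theta)}\det\nabla^2\Lambda(\theta)\de\theta\le\Bigl(\frac Ct\Bigr)^n.
\]
Finally, $\Delta(P,N)=\int_P\Prob(x\notin P_N)\de x$. We bound the integrand by $1$ outside $A$ and by Lemma~\ref{lem:absorb} on $A$.
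\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each set $\{x:\pi_ix\in D_i\}$ is an intersection of countably many closed halfspaces with normals in $E_i$. Enumerate all these halfspaces, and let $P^{(j)}$ be the intersection of the first $j$ of them. The sets $P^{(j)}$ decrease to the compact set $K$, so they are polytopes for large $j$. Their uniform distributions converge in total variation to the uniform distribution on $K$. Therefore $\Delta(P^{(j)},N)\to\Delta(K,N)$ for every $N$. After a dilation, we may thus assume that $K=P$ is a polytope of volume $1$ which satisfies the hypothesis of Lemma~\ref{lem:G}.

(a) Put $t=C_1N^{-2/(n+1)}$. If $t>1$, the claim is trivial. Otherwise Lemma~\ref{lem:G} and Markov's inequality give $\Prob(G_t(X)>6n)\le2Lt$. By Lemma~\ref{lem:convert},
\[
\Delta(P,N)\le2Lt+N^{\frac{2n}{n+1}-2}=(2C_1L+1)\,N^{-2/(n+1)}.
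\]

(b) Put $t=1/L$. The second bound of Lemma~\ref{lem:G} gives
\[
\Prob\bigl(G_t(X)>6n\bigr)\le\frac1n\,\Ex\bigl(G_t(X)-5n\bigr)_+\le14\sqrt{L/n}.
\]
If $N\ge(eC_1L)^{n/2}$, then the last term in Lemma~\ref{lem:convert} is at most $e^{-n}\le\sqrt{L/n}$.

Finally, a polytope with $m$ facets has $m>n$, and so $1+\log(1+m/n)\le3\log(2m/n)$.
\end{proof}

\begin{remark}
Taking $t=1$ in Lemma~\ref{lem:integral} and averaging with Lemma~\ref{lem:binomial}, we obtain an exact formula for the mean of the Cram\'er transform of a polytope:
\[
\Ex\,G_1(X)=\sum_{k=1}^n\frac1k\int g\de\sigma_k .
\]
This mean is the quantity that locates the threshold in \cite{DFM,BGP}. By \eqref{eq:gk} and Lemma~\ref{lem:tilt}, the $k$-th term is at most $\min\{7L,n/k\}$. Summing these bounds already shows where the term $n\log L$ comes from.
\end{remark}

\subsection{Vertices, dissections and projections}

\begin{proof}[Proof of Corollary~\ref{cor:ubt}]
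By Theorem~\ref{thm:main}(a), there are $N\le(C\epsilon^{-1}\log(2m/n))^{(n+1)/2}$ points of $P$ whose convex hull has volume at least $(1-\epsilon)V_n(P)$. Each of them is a convex combination of at most $n+1$ vertices of $P$. The factor $n+1$ is absorbed by increasing $C$.
\end{proof}

For fixed $\epsilon$, the exponent $(n+1)/2$ may be replaced by $n/2$. Indeed, every body is of type $(1,n)$, so we may assume that $L\le n+1$, and then $\sqrt L\le2^n$.

\begin{proof}[Proof of Corollary~\ref{cor:dissect}]
Let $N_0=\lceil(C_0L)^{n/2}\rceil$, where $C_0\ge4$ is large enough for Theorem~\ref{thm:main}(b). Then $N_0\ge n$. If $C\ge16C_0$, the hypothesis gives $N\ge2nRN_0$.

The pieces of relative volume less than $1/(nR)$ have total relative volume at most $1/n$. For any other piece, the number of sample points in it is binomial with mean at least $2N_0$. By Chebyshev's inequality, this number is less than $N_0$ with probability at most $2/n$. Given their number, the points in the piece are independent and uniform in it. Applying Theorem~\ref{thm:main}(b) to each such piece, we get $\Delta(K,N)\le3/n+C\sqrt{L/n}$, which proves the first claim.

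Now let $K=\pi Q$, where $Q$ is a polytope with $m$ facets and $\pi$ is linear. For $x\in K$, let $s(x)$ be the lexicographically smallest point of $Q\cap\pi^{-1}(x)$. A point $y\in Q$ belongs to $s(K)$ if and only if no lexicographically negative vector of $\ker\pi$ lies in the cone of feasible directions of $Q$ at $y$. This cone depends only on the face that contains $y$ in its relative interior. Hence $s(K)$ is a union of relative interiors of faces of $Q$, and $\pi$ maps it bijectively onto $K$. The images of those faces in this union that have dimension $n$ therefore form a dissection of $K$. There are at most $2^m$ of them, and each has at most $m$ facets.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Bodies with few constraints}

Our examples are products of Euclidean balls and of polytopes inscribed in them. The polytopes come from a random covering of the sphere by caps, in the manner of Rogers \cite{Rogers}.

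\begin{lemma}\label{lem:inscribed}
For every $d\ge100$ there is a polytope $Q\subseteq B_2^d$ with at most $(C\log d)^{d/2}$ facets and with $V_d(Q)\ge e^{-3}\kappa_d$.
\end{lemma}

\begin{proof}
Put $r^2=1/(32\log d)$ and $a=\sqrt{1-r^2}$, so that $a^2\ge3/4$. Let $\xi$ be uniform on $S^{d-1}$. For $\rho\ge1$ set $s(\rho)=\sqrt{1-a^2/\rho^2}$ and
\[
p(\rho):=\Prob(\rho\,\xi_1>a)=c_d\int_0^{s(\rho)}\frac{\tau^{d-2}}{\sqrt{1-\tau^2}}\de\tau,
\qquad c_d=\Bigl(\int_0^\pi\sin^{d-2}\Bigr)^{-1}\ge\frac1\pi .
\]
Then $p(1)\ge r^{d-1}/(\pi d)$, and $p(1)\le1/4$ by Chebyshev's inequality. The ratio $p(\rho)/s(\rho)^{d-1}$ increases with $\rho$, and $s(1+1/d)^2\ge r^2+1/(2d)$. Since $16\log d\le d$, we get
\[
\frac{p(1+1/d)}{p(1)}\ge\Bigl(1+\frac{16\log d}{d}\Bigr)^{(d-1)/2}\ge d^2 .
\]

Let $M=\lfloor1/(4p(1))\rfloor$, so that $1/(8p(1))\le M\le(C\log d)^{d/2}$. Let $Q_0$ be the intersection of $M$ independent copies of the halfspace $\{y:\ip{y}{\xi}\le a\}$. A given point of $B_2^d$ lies outside $Q_0$ with probability at most $Mp(1)\le1/4$. Hence $V_d(Q_0\cap B_2^d)\ge\kappa_d/2$ with probability at least $1/2$.

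Take a $1/(2d)$-net $\mathcal N$ of $S^{d-1}$ with at most $(5d)^d$ points. The probability that $(1+1/d)v\in Q_0$ for some $v\in\mathcal N$ is at most
\[
(5d)^de^{-Mp(1+1/d)}\le(5d)^de^{-d^2/8}<\frac12 .
\]
So there is a realization of $Q_0$ with volume at least $\kappa_d/2$ whose Minkowski functional exceeds $1-1/d$ on $\mathcal N$. This functional is $2$-Lipschitz, because $aB_2^d\subseteq Q_0$. It is therefore at least $1-2/d$ on the whole sphere. Thus $Q:=(1-2/d)Q_0$ is contained in $B_2^d$, and $V_d(Q)\ge\frac12(1-2/d)^d\kappa_d\ge e^{-3}\kappa_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We take $c<1/300$. For $d<300$ there is then no admissible $T$, and the cube serves in both cases. Let $d\ge300$ and $b=\lceil n/d\rceil\le2n/d$. Write $n=d_1+\cdots+d_b$ with $d/3\le d_j\le d$, and put
\[
\mathcal B=B_2^{d_1}\times\cdots\times B_2^{d_b},\qquad \mathcal Q=Q_1\times\cdots\times Q_b,
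\]
where $Q_j\subseteq B_2^{d_j}$ is given by Lemma~\ref{lem:inscribed}. The body $\mathcal B$ is of type $(b,d)$. The polytope $\mathcal Q\subseteq\mathcal B$ has at most $n(C\log d)^{d/2}$ facets, and $V_n(\mathcal Q)\ge e^{-3b}V_n(\mathcal B)$.

Let $T=\conv\{v_1,\ldots,v_N\}\subseteq\mathcal B$ with $N\le(cd)^{n/2}$. We follow the ball covering argument of Elekes \cite{Elekes}. For $x\in T$ there is an index $i$ with $\ip{v_i}{x}\ge\norm{x}^2$, and then
\[
\norm{x-v_i}^2\le\norm{v_i}^2-\norm{x}^2\le b-\norm{x}^2 .
\]
So the points of $T$ with $b-\norm{x}^2\le72b/d$ are covered by $N$ balls of radius $\sqrt{72b/d}$. We have $\kappa_n\le(2\pi e/n)^{n/2}$ and $V_n(\mathcal B)\ge d^{-n/2}$. The total volume of these balls is therefore at most
\[
N\Bigl(\frac{288\pi e}{d}\Bigr)^{n/2}V_n(\mathcal B)\le e^{-5b}\,V_n(\mathcal B),
\]
provided that $c$ is small enough.

To treat the remaining points, let $Y=(Y_1,\ldots,Y_b)$ be uniform in $\mathcal B$. The variables $\eta_j=-d_j\log\norm{Y_j}$ are independent and standard exponential, and $1-\norm{Y_j}^2\le2\eta_j/d_j\le6\eta_j/d$. Since $\Ex e^{\eta_j/2}=2$,
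\[
\Prob\bigl(b-\norm{Y}^2>72b/d\bigr)\le\Prob(\eta_1+\cdots+\eta_b>12b)\le2^be^{-6b}\le e^{-5b}.
\]
Altogether,
\[
V_n(T)\le2e^{-5b}V_n(\mathcal B)\le e^{-b}V_n(\mathcal Q)\le e^{-n/d}V_n(\mathcal Q).
\]
This proves (a) with $K=\mathcal B$ and (b) with $K=\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:facets}]
Put $\ell=\log(m/n)$, so that $\ell\to\infty$ and $\ell\le n$. If $N\ge\ell^{(1+\epsilon)n/2}$, then Theorem~\ref{thm:main}(a) gives
\[
\Delta(P,N)\le C\ell^{\,1-(1+\epsilon)n/(n+1)}\to0,
\]
uniformly in $P\in\mathcal P_{n,m}$.

For the other case, apply Theorem~\ref{thm:lower}(b) with $d=\lfloor\ell/\log\log\ell\rfloor$. For large $n$ we have $(C\log d)^{d/2}\le e^\ell$, so the polytope $P$ provided there belongs to $\mathcal P_{n,m}$. We also have $cd\ge\ell^{1-\epsilon}$. Hence, for $N\le\ell^{(1-\epsilon)n/2}$, every realization of $P_N$ satisfies
\[
\frac{V_n(P_N)}{V_n(P)}\le e^{-n/d}\le\frac1{\log\ell}\to0.\qedhere
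\]
\end{proof}

\subsection{Polytopes with few vertices}

\begin{proof}[Proof of Proposition~\ref{prop:vertices}]
Let $b=n/k$. For $l\ge1$ define
\[
U_l=\Bigl\{(y_1,\ldots,y_b)\in(\R^l)^b:\ \sum_{j=1}^b\norm{y_j}\le1\Bigr\}.
\]
Integrating $\exp(-\sum_j\norm{y_j})$ shows that $V_{lb}(U_l)=(l!\,\kappa_l)^b/(lb)!$. Place a $1/n$-net of $S^{k-1}$ with at most $(3n)^k$ points in each of the $b$ factors $\R^k$, and let $P$ be the convex hull of all these points. Then $P$ has at most $(3n)^{k+1}$ vertices, and $(1-1/n)U_k\subseteq P\subseteq U_k$. In particular, $V_n(P)\ge V_n(U_k)/4$.

Put $\delta=(\log n)/n$. The set $(1-\delta)U_k$ has volume at most $V_n(U_k)/n$. Let $x\in P$ lie outside this set, and write $x_j=\norm{x_j}e_j$ with unit vectors $e_j\in\R^k$. Then $x$ belongs to the halfspace
\[
H=\Bigl\{y:\ \sum_j\ip{y_j}{e_j}\ge1-\delta\Bigr\}.
\]
For $y\in U_k\cap H$ write $y_j=a_je_j+w_j$ with $w_j\perp e_j$. We have $\sum_j|a_j|\le1$, $\sum_j(\norm{y_j}-a_j)\le\delta$ and $\norm{w_j}^2\le2\norm{y_j}(\norm{y_j}-a_j)$. By the Cauchy--Schwarz inequality, $\sum_j\norm{w_j}\le\sqrt{2\delta}$. So $U_k\cap H$ is contained in an isometric copy of $U_1\times\sqrt{2\delta}\,U_{k-1}$. Since $2\kappa_{k-1}\le k\kappa_k$,
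\[
\frac{V_n(U_k\cap H)}{V_n(U_k)}\le\binom nb\Bigl(\frac{2\kappa_{k-1}}{k\kappa_k}\Bigr)^b(2\delta)^{(n-b)/2}\le2^n(2\delta)^{(n-b)/2}.
\]
If $x\in P_N$, then at least one sample point lies in $H$. A union bound therefore gives
\[
\frac{\Ex V_n(P_N)}{V_n(P)}\le\frac4n+4N\,2^n\Bigl(\frac{2\log n}{n}\Bigr)^{(1-1/k)n/2}.
\]
For $N\le n^{(1/2-1/k)n}$, the last term is at most $4\cdot2^n(2\log n)^{n/2}n^{-n/(2k)}$, which tends to $0$.
\end{proof}

\end{document}
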